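\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{On consecutive even values of Carmichael's function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analogue of Dickson's conjecture for the set of values of Carmichael's function. For every large $x$ this set contains $(\ln x)^{1/2-o(1)}$ consecutive even numbers not exceeding $x$. Hence its upper Banach density equals $1/2$, although its natural density is zero.

Bibliography: 13 titles.
\end{abstract}

\section*{Introduction}

Carmichael's function $\lambda(m)$ is the exponent of the group $(\mathbb{Z}/m\mathbb{Z})^*$. Let $\mathcal{L}$ be the set of its values. Every element of $\mathcal{L}$ other than $1$ is even. We consider the following problem: does $\mathcal{L}$ contain arbitrarily long runs of consecutive even numbers?

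Two lines of earlier work lead to this question. One concerns the size of $\mathcal{L}$. In 1991, Erd\H{o}s, Pomerance and Schmutz \cite{EPS} showed that $\mathcal{L}$ has density zero. In 2014, Ford, Luca and Pomerance \cite{FLP} proved that
\begin{equation}\label{flp}
|\mathcal{L}\cap[1,x]|=\frac{x}{(\ln x)^{\eta+o(1)}},\qquad
\eta=1-\frac{1+\ln\ln 2}{\ln 2}=0.086\ldots.
\end{equation}

The other concerns the local structure of the set of values of Euler's function. In 2020, Deshouillers, Eyyunni and Gun \cite{DEG} deduced from Dickson's conjecture that this set contains arbitrarily long progressions with difference $4$, and that its upper Banach density is $1/4$. They asked for an unconditional proof that this density is positive. In the same year, Ford and Konyagin \cite{FK} proved unconditionally that infinitely many pairs of totients differ by at most $154$.

Since $p-1\in\mathcal{L}$ for every prime $p$, Maynard's theorem \cite{May} gives infinitely many intervals of length $k$ containing $\gg\ln k$ elements of $\mathcal{L}$. We know of no earlier unconditional result on long runs in $\mathcal{L}$.

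By \eqref{flp}, one may guess that $k$ given even numbers near $x$ all lie in $\mathcal{L}$ with probability about $(\ln x)^{-\eta k}$. This suggests that the longest run up to $x$ has length $(\ln x)^{1+o(1)}$. We obtain a power of the logarithm, and we do so for an arbitrary pattern.

\begin{theorem}\label{t1}
Let $\varepsilon>0$, $x\ge x_0(\varepsilon)$ and $1\le k\le(\ln x)^{1/2-\varepsilon}$. Let $c_jn+b_j$, $1\le j\le k$, be pairwise non-proportional linear forms with integer coefficients $1\le c_j\le\ln\ln x$, $0\le b_j\le x$. Then there are at least
$$
x\exp\bigl(-3k\sqrt{\ln x}\bigr)
$$
integers $n\in(x,2x]$ such that
$$
2(c_1n+b_1),\ \dots,\ 2(c_kn+b_k)\in\mathcal{L}.
$$
Each of these numbers has the form $\lambda(m)$, where $m$ is a product of at most three distinct primes.
\end{theorem}

No admissibility condition is needed. Taking $c_j=1$ and $b_j=j$, we get the answer to the problem.

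\begin{corollary}
For $x\ge x_0(\varepsilon)$ the set $\mathcal{L}\cap[1,x]$ contains at least $(\ln x)^{1/2-\varepsilon}$ consecutive even numbers. In particular, the upper Banach density of $\mathcal{L}$ is
$$
\lim_{k\to\infty}\ \max_{n}\frac{|\mathcal{L}\cap(n,n+k]|}{k}=\frac12.
$$
\end{corollary}

We do not claim that the exponent $1/2$ in Theorem~\ref{t1} is optimal, but it cannot be replaced by a number greater than $1$. Indeed, the theorem places a translate of every $k$-element subset of $[0,x]$ containing $0$ in the set $\{m\le3x: 2m\in\mathcal{L}\}$. By \eqref{flp}, this set has $N\le x(\ln x)^{-0.08}$ elements. Hence $\binom{[x]}{k-1}\le\binom Nk$, which forces $k\ll\ln x/\ln\ln x$.

Let us describe the method. We say that an integer $U$ \emph{covers} an integer $h$ if there are $a',a''\mid U$ and $h',h''$ with $[h',h'']=h$ such that $2a'h'+1$ and $2a''h''+1$ are prime. Suppose that
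\begin{equation}\label{crit}
U\text{ covers }h,\qquad 2Uv+1\text{ is prime},\qquad (h,Uv)=1.
\end{equation}
Then
$$
2Uvh=[2a'h',\,2a''h'',\,2Uv]
$$
is the value of $\lambda$ at a product of at most three distinct primes.

We construct a small random integer $U$ which covers almost every $h$. For each form we take an independent pair $(U_j,v_j)$ and require that $U_jv_j\mid c_jn+b_j$. This confines $n$ to a sparse progression, on which the cofactors $h$ might all be exceptional. However, the exceptional set for $U_j$ does not depend on $v_j$. Averaging over $v_j$ and applying the large sieve removes the difficulty.

The deep input is a bilinear estimate from a recent preprint of OpenAI \cite{OAI}. We state it as Lemma~\ref{l1} and do not reprove it. Everything else that we quote is classical. From Lemma~\ref{l1} we derive a lower bound for the number of primes $2ah+1$ for almost all $h$ (Lemma~\ref{l5}). A result of the same kind, with much smaller multipliers, appears in \cite{TP}; we do not use it. The idea of looking for primes $ah+1$ with $a$ running over the divisors of one number goes back to Prachar and is familiar from the work of Alford, Granville and Pomerance \cite{AGP}. Our argument relies on the least common multiple in the formula for $\lambda$, and it does not settle the corresponding problem for Euler's function.

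\section{Auxiliary results}

Throughout, $x$ is large, $P^-(n)$ is the least prime factor of $n$ (with $P^-(1)=\infty$), and $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. We put
$$
L=\ln x,\qquad y=\exp(L^{0.1}),\qquad W=\exp(L^{0.24}),\qquad
\Pi(\zeta)=\prod_{p\le\zeta}\Bigl(1-\frac1p\Bigr),
$$
and denote by $\rho_\zeta(n)$ the indicator of the condition $P^-(n)>\zeta$.

Fix $0.1<\theta_1<\dots<\theta_K<0.2$. Let $\mathcal{P}_i$ be the set of primes in the interval $[\exp(L^{\theta_i}),\exp(2L^{\theta_i})]$, and let $\mathcal{P}$ be the union of these sets. Let $\omega_i(n)$ be the number of primes of $\mathcal{P}_i$ dividing $n$. Put
$$
\gamma(n)=\prod_{i=1}^K\frac{2^{1-\omega_i(n)}\,\omega_i(n)}{\sum_{p\in\mathcal{P}_i}1/p},
\qquad
\alpha_m=\mathbf{1}(m\text{ is prime})-\frac{\rho_W(m)}{\Pi(W)\ln m}.
$$
Since $\sum_{p\in\mathcal{P}_i}1/p\to\ln2$, we have $0\le\gamma(n)\ll1$. Implied constants may depend on all fixed parameters, unless they are said to be absolute.

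\begin{lemma}\label{l1}
Let $\delta,D>0$ be fixed and $K\ge K_0(\delta,D)$, where $K_0$ does not depend on the $\theta_i$. Suppose that $N_1,N_2\ge x^\delta$ and $N_1N_2\asymp x$. Let $I\subset[N_1,2N_1]$ be an interval and let $|\beta_n|\le\rho_W(n)$. Let $|F|\le1$ and $F(pn)=F(n)$ for all $n$ and all $p\in\mathcal{P}$. Then
$$
\sum_{m\in I}\ \sum_{N_2\le n\le2N_2}\alpha_m\beta_nF(mn-1)\gamma(mn-1)\ll xL^{-D}.
$$
\end{lemma}

\begin{proof}
This is \cite[Theorem~3.1]{OAI} with $q=1/2$ and $v=0$.
\end{proof}

\begin{lemma}\label{l2}
{\rm(a)} Let $\zeta\ge2$ and $s\ge1$. There are numbers $\xi_f^\pm$, $|\xi^\pm_f|\le1$, supported on square-free $f\le\zeta^s$ composed of primes $p\le\zeta$, such that
$$
\sum_{f\mid n}\xi_f^-\le\rho_\zeta(n)\le\sum_{f\mid n}\xi_f^+,\qquad
\sum_f\xi_f^\pm g(f)=\bigl(1+O(e^{-s})\bigr)\prod_{p\le\zeta}(1-g(p)).
$$
Here $g$ is any multiplicative function with $0\le g(p)\le\min(1/2,1/(p-1))$, and the implied constant is absolute.

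{\rm(b)} Let $H$ be large and let $a_1,\dots,a_j\le H$ be distinct positive integers. The number of $h\le2H$ for which all $2a_ih+1$ are prime is $\ll_j H(\ln\ln H/\ln H)^j$.
\end{lemma}

\begin{proof}
Part (a) is the fundamental lemma \cite[Lemma~6.3]{IK}. Part (b) follows from Selberg's sieve \cite[Theorem~5.7]{HR}, since the singular series is $\ll_j(\ln\ln H)^j$.
\end{proof}

In the next three lemmas we assume that
$$
1.4\,L^{\theta_K}\le\ln Y\le1.6\,L^{\theta_K},\qquad H=\frac{x}{2Y},\qquad z=x^\delta,
$$
where $0<\delta\le1/10$ is fixed. Let $\mathcal{A}$ be the set of $a\in(Y,2Y]$ composed of primes of $\mathcal{P}$. Consider the products $a=p_1\cdots p_K$ with $p_i\in\mathcal{P}_i$, and apply the prime number theorem to $p_K$. This gives
\begin{equation}\label{Gam}
\Gamma:=\sum_{a\in\mathcal{A}}\gamma(a)\gg YL^{-\theta_K}.
\end{equation}
Let $\mathcal{H}$ be any set of integers in $(H,2H]$ with no prime factor in $\mathcal{P}$. Put
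$$
w(N)=\begin{cases}\gamma(a),&\text{if }N=2ah+1,\ a\in\mathcal{A},\ h\in\mathcal{H},\\ 0&\text{otherwise.}\end{cases}
$$
Such a representation of $N$ is unique. The function $w$ is bounded and is supported in $(x,5x]$. All estimates below are uniform in $Y$ and $\mathcal{H}$.

\begin{lemma}\label{l3}
Let $D>0$ be fixed and let $K$ be large in terms of $\delta$ and $D$. Then
$$
\sum_{n>z}\rho_W(n)\max_{I}\Bigl|\sum_{m\in I}\alpha_mw(mn)\Bigr|\ll xL^{-D},
$$
where the maximum is over intervals $I\subset(z,\infty)$.
\end{lemma}

\begin{proof}
Put $\vartheta=L^{-2D-3}$. Cut $(z,5x]$ and $(H,2H]$ into $O(L/\vartheta)$ intervals, called cells, whose endpoints have ratio at most $1+\vartheta$. Since $\alpha_m\ll1$, replacing each $I$ by the union of the cells contained in it costs
$$
\ll\sum_{n\le5x/z}\Bigl(\frac{\vartheta x}{n}+1\Bigr)\ll xL^{-D}.
$$
We now split the sum according to the cells of $m$, $n$ and $h$. On a triple of cells the ratio $(mn-1)/(2h)$ varies by a factor $1+O(\vartheta)$.

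Suppose that this ratio always lies in $(Y,2Y]$. Then the corresponding part of $w(mn)$ equals $F(mn-1)\gamma(mn-1)$. Here $F(N)$ is the indicator that the largest divisor of $N$ free of primes of $\mathcal{P}$ equals $2h$, with $h\in\mathcal{H}$ in the given cell. We remove the absolute values by a choice of signs $\beta_n$ and apply Lemma~\ref{l1} with $7D+12$ in place of $D$. There are $O(L^{6D+12})$ triples, so they contribute $O(xL^{-D})$.

The other triples involve only $N=2ah+1$ with $a$ within $O(\vartheta Y)$ of $Y$ or $2Y$. There are $O(\vartheta x)$ such $N$, and each contributes $O(\tau(N))$. By Cauchy's inequality, their total is $\ll(\vartheta x)^{1/2}(xL^3)^{1/2}=xL^{-D}$.
\end{proof}

Put $g_h(d)=\mathbf{1}((d,2h)=1)/\varphi(d)$ and
$$
\mathfrak{S}(h)=\prod_p\frac{1-g_h(p)}{1-1/p},\qquad M=\Gamma\sum_{h\in\mathcal{H}}\mathfrak{S}(h).
$$
We have $1\le\mathfrak{S}(h)\ll L$.

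\begin{lemma}\label{l4}
Let $\zeta\in\{W,z\}$, $d\le x^{1/3}$ and $P^-(d)>W$. Then
$$
\sum_b\rho_\zeta(b)w(db)=\frac{M\Pi(\zeta)}{d}\bigl(1+O(e^{-1/(10\delta)})\bigr)+R_d,
$$
where the implied constant is absolute, and $\sum_d\tau(d)^C|R_d|\ll xL^{-D}$ for any fixed $C$ and $D$.
\end{lemma}

\begin{proof}
Define $r_d$ by
$$
\sum_{d\mid N}w(N)=\Gamma\sum_{h\in\mathcal{H}}g_h(d)+r_d.
$$
We first prove, by the usual argument of Bombieri--Vinogradov type, that
\begin{equation}\label{BV}
\sum_{d\le x^{9/20}}\tau(d)^C|r_d|\ll xL^{-D}.
\end{equation}
Since $r_d\ll xL/d$, Cauchy's inequality reduces this to the case $C=0$. For even $d$ we have $r_d=0$. For odd $d$, put $A(\chi)=\sum_{a\in\mathcal{A}}\gamma(a)\chi(a)$ and $B(\chi)=\sum_{h\in\mathcal{H}}\chi(h)$. Only $O(YL/y)$ elements of $\mathcal{A}$ have a common factor with $d$. Hence
$$
r_d\ll\frac1{\varphi(d)}\sum_{\substack{\chi\bmod d\\ \chi\ne\chi_0}}|A(\chi)B(\chi)|+\frac{xL}{\varphi(d)y}.
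$$
The last term is admissible.

Consider the characters of conductor $d_1>L^{D+2}$ and write $d=d_1d_2$. Fix $d_2$ and split the range of $d_1$ dyadically. Apply Cauchy's inequality and the large sieve \cite[Theorem~7.13]{IK} to the sums restricted by $(ah,d_2)=1$. These characters contribute
$$
\ll\sqrt x\,\bigl(x^{9/20}+\sqrt Y+\sqrt H+\sqrt x\,L^{-D-2}\bigr)L^2\ll xL^{-D}.
$$

For each $d$ there remain at most $L^{2D+4}$ characters. It suffices to show that $A(\chi)\ll YL^{-D'}$ for them, with any fixed $D'$. At the cost $O(YL/y)$ we may assume that $\chi$ is primitive. Expand the factor $\omega_1(a)$ in $\gamma(a)$ by writing $a=pa'$ with $p\in\mathcal{P}_1$. The pairs with $p\mid a'$ contribute $O(Y/y)$. For the other pairs, $\gamma(a)/\omega_1(a)$ is a bounded function of $a'$ alone. For fixed $a'$ the prime $p$ runs over an interval in $[y,2Y/a']$, and the Siegel--Walfisz theorem gives $\sum_p\chi(p)\ll(Y/a')L^{-D'-1}$. Summing over $a'$, we obtain \eqref{BV}.

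Now we apply Lemma~\ref{l2}(a) with $\zeta^s=x^{1/10}$. Let $P^-(d)>W$. If $(d,h)>1$, then $g_h(df)=0$. If $(d,h)=1$, then $g(f)=g_h(df)/g_h(d)$ satisfies the conditions of that lemma, and
$$
g_h(d)\prod_{p\le\zeta}(1-g(p))=\frac{\mathfrak{S}(h)\Pi(\zeta)}{d}\Bigl(1+O\Bigl(\frac LW\Bigr)\Bigr).
$$
There are $O(HL/W)$ values of $h$ with $(d,h)>1$. So the required formula holds with
$$
R_d\ll\sum_{f\le x^{1/10}}|r_{df}|+\frac{xL^2}{dW},
$$
and it remains to use \eqref{BV}.
\end{proof}

The next lemma detects primes. Lemma~\ref{l1} concerns only the special coefficients $\alpha_m$, so we shall apply it several times to one M\"obius variable.

\begin{lemma}\label{l5}
There is an absolute constant $K_1$ with the following property. If $K\ge K_1$ and $x$ is large, then
\begin{equation}\label{low}
\sum_{\substack{a\in\mathcal{A}\\ 2ah+1\text{ prime}}}\gamma(a)\ge\frac{\Gamma}{3L}
\end{equation}
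for all but at most $H/L$ of the integers $h\in(H,2H]$ with no prime factor in $\mathcal{P}$.
\end{lemma}

\begin{proof}
Let $\mathcal{H}$ be the set of exceptions and assume that $|\mathcal{H}|>H/L$. By \eqref{Gam}, we have $M\gg xL^{-2}$.

By the inequality of van der Corput and Landreau \cite{Lan}, there is an absolute integer $C_0$ such that
\begin{equation}\label{vdc}
\tau(n)\ll\sum_{f\mid n,\ f\le n^{1/4}}\tau(f)^{C_0}.
\end{equation}
Put $J=2^{C_0}+2$ and let $\delta\le1/(20J)$. We shall prove that, for $K$ large in terms of $\delta$ and for large $x$,
\begin{equation}\label{S}
S:=\sum_N\Lambda(N)\rho_z(N)w(N)=M(1+O(\delta))
\end{equation}
with an absolute constant. In every use of Lemma~\ref{l4} below, the coefficient of $R_d$ is at most $(L\tau(d))^{O(1)}$. These remainders therefore contribute $o(M)$, and we omit them.

Put $\mu_z=\mu\rho_z$ and $\ell(b)=\rho_z(b)\ln b$. Then $\Lambda\rho_z=\mu_z*\ell$, so that
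$$
S=\Bigl(\sum_{d\le x^{1/4}}+\sum_{d>x^{1/4}}\Bigr)\mu_z(d)\sum_b\ell(b)w(db)=S_1+S_2.
$$

\emph{The sum $S_1$.} We have $\ln b=\ln(x/d)+O(1)$, $\Pi(z)\asymp1/(\delta L)$ and $\sum_{d\le x}\rho_z(d)/d\ll1/\delta$. Lemma~\ref{l4} gives
$$
S_1=M\Pi(z)\,\Sigma+O(\delta M),\qquad \Sigma=\sum_{d\le x^{1/4}}\frac{\mu_z(d)}d\ln\frac xd.
$$
Let $\sigma_0$ be the indicator of the integers with no prime factor above $z$. Then $\mu_z=\mu*\sigma_0$, and the prime number theorem gives
$$
\Sigma=\sum_{l\le x^{1/4}}\frac{\sigma_0(l)}l\sum_{m\le x^{1/4}/l}\frac{\mu(m)}m\ln\frac x{lm}
=\sum_{l\le x^{1/4}}\frac{\sigma_0(l)}l\Bigl(1+O\Bigl(\frac{L}{\ln^2(2x^{1/4}/l)}\Bigr)\Bigr).
$$
The error terms with $l\le x^{1/8}$ total $O(1)$. For $l>x^{1/8}$ we use, on dyadic intervals, the estimate $\sum_{l\le u}\sigma_0(l)\ll u\exp(-\ln u/(2\ln z))$; see \cite[Chapter~III.5]{Ten}. Since $\sum_{l\ge1}\sigma_0(l)/l=1/\Pi(z)$, we get
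$$
\Sigma=\frac1{\Pi(z)}+O\bigl(1+Le^{-1/(16\delta)}\bigr).
$$
Thus $S_1=M(1+O(\delta))$.

\emph{The sum $S_2$.} Put
$$
t(m)=\frac{\rho_W(m)}{\Pi(W)}\mathbf{1}(m\le z),\qquad
E(m)=\Bigl(\Lambda(m)\rho_z(m)-\frac{\rho_W(m)}{\Pi(W)}\Bigr)\mathbf{1}(m>z).
$$
Then $\Lambda\rho_z=E+\rho_W/\Pi(W)-t$ and
\begin{equation}\label{tsum}
\sum_m\frac{t(m)}m\le\frac1{\Pi(z)}\ll\delta L.
\end{equation}
The function $\sigma=\rho_W*\mu_z$ is the indicator of the integers composed of primes in $(W,z]$. From $\mu_z\ln=-(\Lambda\rho_z)*\mu_z$ we obtain
\begin{equation}\label{id}
\mu_z(d)\ln d=(t*\mu_z)(d)-\frac{\sigma(d)}{\Pi(W)}-(E*\mu_z)(d).
\end{equation}

For $0\le j\le J$, writing $l=l_1\cdots l_j$, we define
$$
T_j=\sum_{l_1,\dots,l_j}t(l_1)\cdots t(l_j)\sum_{d,b}G_j(d)\mu_z(d)\ell(b)w(ldb),\qquad
G_j(d)=\frac{\mathbf{1}(ld>x^{1/4})}{\prod_{i=1}^j\ln(l_i\cdots l_jd)}.
$$
Thus $T_0=S_2$. In every non-zero term we have $l\le x^{1/20}$, $d>x^{1/5}$ and $G_j(d)\le(5/L)^j$. For $j<J$ we substitute \eqref{id} for $\mu_z(d)$. Its first term produces exactly $T_{j+1}$, so that
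$$
T_j=T_{j+1}-T_j'-T_j'',
$$
where $T_j'$ and $T_j''$ come from the second and third terms.

In $T_j'$ the number $N'=db$ satisfies $P^-(N')>W$ and determines $d$ and $b$. Since $d>x^{1/5}$, we have
$$
1\le\frac5L\sum_{\substack{p^i\mid N'\\ W<p\le z}}\ln p.
$$
We insert this factor. The terms with $i\ge2$ contribute $O(xL^{O(1)}/W)=o(M)$. Lemma~\ref{l4} with $\zeta=W$, together with \eqref{tsum}, bounds the other terms by
$$
\ll\frac1{\Pi(W)L^{j+1}}\sum_{l_1,\dots,l_j}t(l_1)\cdots t(l_j)\sum_{W<p\le z}\frac{M\Pi(W)\ln p}{lp}\ll\delta^{j+1}M.
$$

In $T_j''$ we write $d=md'$, where $m>z$ is the argument of $E$. We have $E(m)=\alpha_m\ln m$, unless $m=p^i$ with $p>z$ and $i\ge2$. These powers contribute $O(x^{1-\delta/2})$. The number $n=ld'b$ satisfies $P^-(n)>W$, and $n>z$ because $\ell(1)=0$. As a function of $m$, the weight $G_j(md')\ln m/\ln(md')$ is a product of $O(1)$ bounded monotone functions. Partial summation gives
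$$
T_j''\ll L^{j+1}\sum_{n>z}\tau(n)^{j+1}\rho_W(n)\max_I\Bigl|\sum_{m\in I}\alpha_mw(mn)\Bigr|+x^{1-\delta/2}.
$$
The maximum is trivially $O(x/n)$. So Cauchy's inequality and Lemma~\ref{l3}, with a large absolute $D$, give $T_j''\ll xL^{-3}=o(M)$.

Finally, we bound $T_J$ by absolute values. Using \eqref{vdc}, Lemma~\ref{l4} with $\zeta=z$, and \eqref{tsum}, we find that
\begin{align*}
T_J&\ll L^{1-J}\sum_{l_1,\dots,l_J}t(l_1)\cdots t(l_J)\sum_{N'}\tau(N')\rho_z(N')w(lN')\\
&\ll L^{1-J}(\delta L)^JM\Pi(z)\sum_{f\le x}\frac{\rho_z(f)\tau(f)^{C_0}}f
\ll\delta^{J-1-2^{C_0}}M=\delta M.
\end{align*}
Hence $S_2\ll\delta M$, and \eqref{S} follows.

Now fix a small absolute $\delta$ for which $S\ge M/2$. This fixes $K_1$. Discarding higher prime powers, we get
$$
\sum_pw(p)\ge\frac M{3L}\ge\frac{\Gamma|\mathcal{H}|}{3L}.
$$
This contradicts the failure of \eqref{low} for every $h\in\mathcal{H}$.
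\end{proof}

From now on $K\ge\max(K_1,100)$ is fixed, and
$$
R=\lceil L^{1/K}\rceil,\qquad\kappa=\exp(R^4),\qquad V=\exp\bigl(\sqrt L\bigr).
$$
Let $\mathcal{E}(U)$ be the set of positive integers not covered by $U$, and put
$$
\Delta(U)=\sup_{x/V^2\le H\le x}\frac{|\mathcal{E}(U)\cap[1,H]|}{H}.
$$

\begin{lemma}\label{l6}
There is a random integer $U$ which always satisfies
$$
1<U\le\exp(L^{1/5}),\qquad P^-(U)>y,\qquad\Omega(U)\ll R^3,
$$
and for which
$$
\PP(U=n)\le\frac{L^{O(R^3)}}n\quad(n\ge1),\qquad\E\,\Delta(U)\ll L^{-1/2}.
$$
\end{lemma}

\begin{proof}
Choose $\theta_1<\dots<\theta_K$ in $(0.15,\,0.15+1/K)$ and put $Y=\exp(1.5L^{\theta_K})$. By a dyadic block we mean the set of primes in an interval $(2^\nu,2^{\nu+1}]$. Let $\mathcal{Q}_i$ be the union of the dyadic blocks meeting $[\frac12\exp(L^{\theta_i}),2\exp(2L^{\theta_i})]$. These sets are disjoint for large $x$. Their union $\mathcal{Q}$ satisfies $\sum_{p\in\mathcal{Q}}1/p\ll1$.

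A \emph{box} is a set $\{a_0\}\times I_1\times\dots\times I_K$, where $a_0$ is composed of primes of $\mathcal{Q}$ and $I_i\subset\mathcal{Q}_i$ is a dyadic block. Let $\mathcal{T}$ be the union of the boxes containing a tuple with product in $(Y,2Y]$. Every tuple of $\mathcal{T}$ has product $\asymp Y$. Summing first over the last coordinate, as in \eqref{Gam}, we get
$$
|\mathcal{T}|\asymp YL^{-\theta_K}.
$$

Consider the following trial. Choose a box of $\mathcal{T}$ with probability proportional to its size. Then choose independent uniformly distributed $R$-element subsets $S_i\subset I_i$, and put
$$
u=a_0\prod_{i=1}^K\prod_{p\in S_i}p,\qquad
\mathcal{B}=\{a_0p_1\cdots p_K:\ p_i\in S_i\}.
$$
The set $\mathcal{B}$ consists of $R^K\asymp L$ divisors of $u$. Each tuple of $\mathcal{T}$ lies in $\{a_0\}\times S_1\times\dots\times S_K$ with probability $R^K/|\mathcal{T}|$. Let $Z(h)$ be the number of $a\in\mathcal{B}$ for which $2ah+1$ is prime.

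Let $x/V^3\le H_1\le x$, and consider the integers $h\in(H_1,2H_1]$ with no prime factor in $\mathcal{Q}$. We apply Lemma~\ref{l5} with $2H_1Y$ in place of $x$. Since $\ln(2H_1Y)=L+O(\sqrt L)$, the corresponding sets $\mathcal{P}_i$ lie in $\mathcal{Q}_i$. So every $a\in\mathcal{A}$ with $\gamma(a)>0$ is the product of a tuple of $\mathcal{T}$. For all but $O(H_1/L)$ of these $h$ we obtain
$$
\E Z(h)\gg\frac{R^K}{|\mathcal{T}|}\cdot\frac\Gamma L\gg1.
$$
On the other hand, for every outcome of the trial, Lemma~\ref{l2}(b) gives
$$
\sum_{h\le2H_1}Z(h)^{2K+1}\ll H_1(\ln L)^{2K+1}.
$$
Hence $\E Z(h)^{2K+1}\le L^2$ for all but $O(H_1/L)$ values of $h$. Outside the two exceptional sets, H\"older's inequality yields
$$
\PP(Z(h)>0)\ge\frac{(\E Z(h))^{1+1/(2K)}}{(\E Z(h)^{2K+1})^{1/(2K)}}\gg\frac1R.
$$

Let $U'$ be the product of the numbers $u$ from $R^2$ independent trials. Call an integer $h$ with no prime factor in $\mathcal{Q}$ \emph{bad} if $2ah+1$ is composite for all $a\mid U'$. A non-exceptional $h$ is bad with probability at most $e^{-cR}$, where $c>0$. So the expected number of bad $h\in(H_1,2H_1]$ is $O(H_1/L)$.

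Now let $x/V^2\le H\le x$. Write an arbitrary $h\le H$ as $h_0h'$, where $h_0$ is composed of primes of $\mathcal{Q}$ and $h'$ has no such prime factor. Put $\varsigma=L^{-1/5}$. The Euler product shows that $\sum h_0^{-1+\varsigma}\ll1$. Hence only $O(H/L)$ values of $h$ have $h_0>\exp(L^{0.3})$ or $h\le H/L$. For the other values we sum the preceding bound over $h_0$ and over the dyadic ranges of $h'$. We find that the expected number of $h\le H$ with bad $h'$ is $O(H/L)$.

Repeat the construction independently with $K$ other exponents from the same interval. This gives a number $U''$ and divisors $h''$ of $h$. The new set of primes is disjoint from $\mathcal{Q}$, so $[h',h'']=h$. Therefore $U=U'U''$ covers $h$ unless $h'$ or $h''$ is bad, and
$$
\E\,|\mathcal{E}(U)\cap[1,H]|\ll H/L.
$$
Summing over the $O(\sqrt L)$ values $H=x/2^\nu\ge x/V^2$, we get $\E\,\Delta(U)\ll L^{-1/2}$.

It remains to check the other properties. Since $\theta_K-\theta_1<1/K$, we have $\Omega(a_0)\ll R$. Thus $\Omega(U)\ll R^3$ and $\ln U\ll R^3L^{0.16}\ll L^{0.19}$. Clearly $P^-(U)>y$. A given box is chosen with probability $O(L/a_0)$, and
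$$
\binom{|I_i|}R\ge\Bigl(\frac{|I_i|}R\Bigr)^R\ge\prod_{p\in S_i}\frac pL.
$$
So an outcome of one trial has probability at most $L^{O(R)}/u$. An outcome of all the trials with $U=n$ is determined by an ordered factorization of $n$ into $2R^2(K+1)$ factors. There are at most $(2R^2(K+1))^{\Omega(n)}\le L^{O(R^3)}$ such factorizations. This gives the bound for $\PP(U=n)$.
\end{proof}

\begin{lemma}\label{l7}
There is a random pair of integers $(U,v)$, with product $q=Uv$, such that:
\begin{itemize}
\item[\rm(i)] $y<U\le\exp(L^{1/5})$, $P^-(q)>y$, $\Omega(q)\ll R^3$, and $2q+1$ is prime;
\item[\rm(ii)] given $U$, the number $v$ is uniformly distributed on a set $\mathcal{V}(U)\subset(V,2V]$ with $|\mathcal{V}(U)|\ge V/L$;
\item[\rm(iii)] $\PP(d\mid q)\le\kappa/d$ for all $d\ge1$;
\item[\rm(iv)] $\E\,\Delta(U)\ll L^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the prime number theorem for progressions together with the theorems of Page and Siegel \cite[Chapters~14, 20, 21]{Dav}. They give an integer $d_0>L^2$, depending only on $x$, such that
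$$
\pi(X;d,1)=\frac{\operatorname{li}X}{\varphi(d)}+O\bigl(X\exp(-cL^{1/4})\bigr)
$$
whenever $V\le X\le V^2$, $d\le\exp(L^{1/4})$ and $d_0\nmid d$. Here $c>0$ is a constant.

Take $U$ from Lemma~\ref{l6}. We may assume that $d_0\le x$, and then $\PP((U,d_0)>1)\le L^{O(R^3)}/y=o(1)$. We condition on the event $(U,d_0)=1$. This preserves all the estimates of Lemma~\ref{l6}.

Fix $U$, and let $s$ be a large absolute constant. Let $f\le y^s$ be square-free and composed of primes $p\le y$. The number of $v\in(V,2V]$ such that $f\mid v$ and $2Uv+1$ is prime equals
$$
\frac{X_0}{\varphi(2f)}+O\Bigl(UV\exp(-cL^{1/4})+\frac{X_0}{\varphi(2f)}\mathbf{1}(d_0\mid2f)\Bigr),
$$
where $X_0\asymp V/\sqrt L$ does not depend on $f$. In the case $d_0\mid2f$ we have used the Brun--Titchmarsh inequality. The sum of the error terms over $f$ is
$$
\ll y^sUV\exp(-cL^{1/4})+\frac{X_0\ln y}{\varphi(d_0)}\ll\frac{X_0}L.
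$$
By Lemma~\ref{l2}(a), there are $\gg X_0/\ln y\gg VL^{-0.6}$ integers $v\in(V,2V]$ with $P^-(v)>y$ and $2Uv+1$ prime. Since $\sum_{v\le2V}\rho_y(v)2^{\Omega(v)}\ll VL$, only $O(VL2^{-R})$ of them have $\Omega(v)>R$. Let $\mathcal{V}(U)$ consist of the others, and choose $v$ uniformly in it. Then (i), (ii) and (iv) hold.

A given pair $(U,v)$ has probability at most $L^{O(R^3)}/(Uv)$, and $q$ has at most $2^{O(R^3)}$ divisors. Hence $\PP(q=n)\le L^{O(R^3)}/n$. Summing over the multiples $n\le V^2$ of $d$, we get (iii).
\end{proof}

\section{Proof of the theorem}

Fix $K\ge\max(K_1,100,5/\varepsilon)$. Since $k\le L^{1/2-\varepsilon}$, for large $x$ we have
\begin{equation}\label{par}
k\kappa\le y^{1/4},\qquad\kappa^{4k}\le V^{1/3}.
\end{equation}
Let $(U_j,v_j)$, $1\le j\le k$, be independent copies of the pair from Lemma~\ref{l7}. Put
$$
q_j=U_jv_j,\qquad P=q_1\cdots q_k\le V^{2k}=x^{o(1)}.
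$$
Let $\mathcal{C}$ be the event that
$$
(q_i,q_j)=(q_i,\,c_ib_j-c_jb_i)=1\qquad\text{for all }i\ne j.
$$
The numbers $c_ib_j-c_jb_i$ are non-zero and have $O(L)$ prime factors. By Lemma~\ref{l7}(i),(iii), the event $\mathcal{C}$ fails with probability $\ll k^2(\kappa^2+\kappa L)/y=o(1)$.

Suppose that $\mathcal{C}$ holds. Since $P^-(q_j)>c_j$, the conditions
$$
c_jn+b_j\equiv0\pmod{q_j},\qquad1\le j\le k,
$$
define one residue class modulo $P$. Let $\mathcal{N}$ be the set of $n\in(x,2x]$ in this class, so that $|\mathcal{N}|\ge x/(2P)$. For $n\in\mathcal{N}$ write $c_jn+b_j=q_jh_j$. Let $B_j$ be the number of $n\in\mathcal{N}$ with $h_j\in\mathcal{E}(U_j)$, and let $B_j'$ be the number of $n\in\mathcal{N}$ with $(h_j,q_j)>1$. If $\mathcal{C}$ fails, we put $B_j=B_j'=0$. By \eqref{crit}, every $n\in\mathcal{N}$ counted by none of the $B_j$, $B_j'$ has the property required in the theorem.

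For a prime $p\mid q_j$, the condition $p\mid h_j$ places $n$ in one class modulo $Pp$. Hence
\begin{equation}\label{Bp}
\frac PxB_j'\ll\sum_{p\mid q_j}\frac1p\ll\frac Ly.
\end{equation}

Let us estimate $B_j$. Fix $j$ and write
$$
U=U_j,\qquad v=v_j,\qquad Q=\frac P{q_j},\qquad H=\frac{3c_jx}{UV},\qquad
\mathcal{E}=\mathcal{E}(U)\cap[1,H].
$$
Then $x/V^2\le H\le x$ and $h_j\le H$. The number $H$ and the set $\mathcal{E}$ depend only on $U$. On $\mathcal{C}$ we have
$$
Uvh_j\equiv c\pmod Q,
$$
where $c$ is defined by $c_ic\equiv c_ib_j-c_jb_i\pmod{q_i}$ for all $i\ne j$. Thus $c$ is coprime to $Q$ and does not depend on $v$. Put
$$
e(\beta)=e^{2\pi i\beta},\qquad F(\beta)=\sum_{h\in\mathcal{E}}e(\beta h),\qquad
E_d=\sum_{\substack{r\bmod d\\(r,d)=1}}\Bigl|F\Bigl(\frac rd\Bigr)\Bigr|^2.
$$
Detecting the congruence by additive characters, we obtain on $\mathcal{C}$
\begin{equation}\label{four}
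QB_j\le\sum_{d\mid Q}\ \sum_{\substack{r\bmod d\\(r,d)=1}}F\Bigl(\frac rd\Bigr)e\Bigl(-\frac{rc\,\overline{Uv}}d\Bigr),
\end{equation}
where the bar denotes the inverse modulo $d$. The term $d=1$ equals $|\mathcal{E}|$.

First we average over $v$, keeping $U$ and the other pairs fixed. Let $\mathcal{V}'$ be the set of $v\in\mathcal{V}(U)$ for which $\mathcal{C}$ holds. By orthogonality and Lemma~\ref{l7}(ii),
\begin{align*}
\sum_{r\bmod d}\Bigl|\frac1{|\mathcal{V}(U)|}\sum_{v\in\mathcal{V}'}e\Bigl(-\frac{rc\,\overline{Uv}}d\Bigr)\Bigr|^2
&=\frac{d\,|\{v,v'\in\mathcal{V}':v\equiv v'\ (\mathrm{mod}\ d)\}|}{|\mathcal{V}(U)|^2}\\
&\le L\Bigl(1+\frac dV\Bigr).
\end{align*}
So \eqref{four} and Cauchy's inequality give
$$
\E_v(QB_j)\le|\mathcal{E}|+\sum_{d\mid Q,\ d>1}\Bigl(L\Bigl(1+\frac dV\Bigr)E_d\Bigr)^{1/2}.
$$

Next we average over the other pairs, which are independent of $U$. Put $\pi_d=\PP(d\mid Q)$. Since $Q\le\sqrt H$, only $d\le\sqrt H$ occur. The additive large sieve \cite[Theorem~7.11]{IK} gives $\sum_{d\le\sqrt H}E_d\ll H^2$. Therefore
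\begin{equation}\label{cond}
\E(QB_j\mid U)\le|\mathcal{E}|+O\Bigl(H\sqrt L\,\Bigl(\sum_{d>1}\pi_d^2+\frac1V\sum_{d}d\,\pi_d^2\Bigr)^{1/2}\Bigr).
\end{equation}

If $d\mid Q$, then $d=\prod_{i\ne j}d_i$ with $d_i\mid q_i$. There are at most $k^{\Omega(d)}$ factorizations of $d$ into $k-1$ factors, and in each of them at most $\min(k,\Omega(d))$ factors exceed $1$. By Lemma~\ref{l7}(iii),
$$
\pi_d\le\frac{k^{\Omega(d)}\kappa^{\min(k,\Omega(d))}}d.
$$
If $\pi_d\ne0$, then $d\ge y^{\Omega(d)}$ and $\Omega(d)\ll kR^3$. The first of these facts and \eqref{par} give $\pi_d\le d^{-3/4}$. The second gives $k^{\Omega(d)}\le\kappa^k$, and hence $\pi_d\le\kappa^{2k}/d$. Consequently,
$$
\sum_{d>1}\pi_d^2\le\sum_{d>y}d^{-3/2}\ll y^{-1/2},\qquad
\frac1V\sum_dd\,\pi_d^2\ll\frac{\kappa^{4k}L}V\ll V^{-1/2}.
$$
Thus the error term in \eqref{cond} is $O(H/L)$.

We have $P/x=UvQ/x\le6c_jQ/H$ and $|\mathcal{E}|\le H\Delta(U)$. So \eqref{cond} and Lemma~\ref{l7}(iv) yield
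$$
\E\Bigl(\frac PxB_j\Bigr)\ll c_j\Bigl(\E\,\Delta(U)+\frac1L\Bigr)\ll\frac{\ln L}{\sqrt L}.
$$
Together with \eqref{Bp}, this gives
$$
\E\Bigl(\frac Px\sum_{j=1}^k(B_j+B_j')\Bigr)\ll\frac{k\ln L}{\sqrt L}\le\frac{\ln L}{L^\varepsilon}=o(1).
$$
Since $\PP(\mathcal{C})\to1$, there is an outcome in $\mathcal{C}$ with $\sum_j(B_j+B_j')\le x/(4P)$. For this outcome at least
$$
\frac x{4P}\ge\frac x{4V^{2k}}\ge x\exp\bigl(-3k\sqrt{\ln x}\bigr)
$$
integers $n\in\mathcal{N}$ have the required property. Theorem~\ref{t1} is proved.

\begin{thebibliography}{13}

\bibitem{EPS} P.~Erd\H{o}s, C.~Pomerance, E.~Schmutz, Carmichael's lambda function, \emph{Acta Arith.} \textbf{58} (1991), 363--385.

\bibitem{FLP} K.~Ford, F.~Luca, C.~Pomerance, The image of Carmichael's $\lambda$-function, \emph{Algebra Number Theory} \textbf{8} (2014), 2009--2026.

\bibitem{DEG} J.-M.~Deshouillers, P.~Eyyunni, S.~Gun, On the local structure of the set of values of Euler's $\varphi$ function, arXiv:2001.05944.

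\bibitem{FK} K.~Ford, S.~Konyagin, Gaps between totients, arXiv:2007.05771.

\bibitem{May} J.~Maynard, Small gaps between primes, \emph{Ann. of Math.} \textbf{181} (2015), 383--413.

\bibitem{OAI} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{TP} Two-point Chowla and multiplicative functions at shifted primes, preprint, arXiv:2612.15815.

\bibitem{AGP} W.~R.~Alford, A.~Granville, C.~Pomerance, There are infinitely many Carmichael numbers, \emph{Ann. of Math.} \textbf{139} (1994), 703--722.

\bibitem{IK} H.~Iwaniec, E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{HR} H.~Halberstam, H.-E.~Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{Lan} B.~Landreau, A new proof of a theorem of van der Corput, \emph{Bull. London Math. Soc.} \textbf{21} (1989), 366--368.

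\bibitem{Ten} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., Providence, 2015.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, New York, 2000.

\end{thebibliography}

\end{document}
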